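\documentclass{article}

\title{Almost-prime tuples and polynomial values\\ in almost all very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Almost all intervals of length $h\log X$ near $X$ contain an almost prime once $h\to\infty$, by work of Friedlander, Iwaniec and Matom\"aki. We prove the corresponding statement in every sieve dimension. If an admissible polynomial has $\kappa$ irreducible factors, then it takes almost-prime values without small prime factors in almost all intervals of length $h(\log X)^{\kappa}$, and this length is optimal. For instance, almost all intervals of length $h(\log X)^2$ contain an $n$ for which $n(n+2)$ has at most seven prime factors. Allowing more prime factors, we save any fixed power of $h$ in the exceptional set. This proves the almost-prime analogue of Aryan's conjecture on gaps between prime tuples. We also extend the Montgomery--Vaughan theorem on gaps between reduced residues to every sieve that removes boundedly many classes modulo each prime.
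\end{abstract}

\section{Introduction}

\subsection{Almost primes in very short intervals}
One expects that for almost all $x\in(X,2X]$ the interval $(x,x+h\log X]$ contains a prime, however slowly $h$ tends to infinity. Assuming the Riemann Hypothesis, Selberg \cite{Selberg} proved this with $(\log X)^2$ in place of $\log X$. Heath-Brown \cite{HB} reached $\log X$ by assuming a pair correlation conjecture as well.

For almost primes the optimal length is known unconditionally. This is due to Friedlander \cite{F1,F2}. In the version given by Friedlander and Iwaniec \cite[Ch.~6.10]{FI}, the integers produced have at most $19$ prime factors. Matom\"aki \cite{Mat} lowered this number to $2$, with $O(X/h)$ exceptional $x$ for $h$ up to a small power of $X$.

All of these results concern the sieve that removes a single residue class modulo each prime.

\subsection{Tuples and polynomial values}
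Let $G\in\ZZ[t]$ have degree $g$ and be a product of $\kappa\ge1$ pairwise non-proportional irreducible polynomials. Write $\rho(d)$ for the number of roots of $G$ modulo $d$. We assume throughout that $G$ is admissible, meaning that $\rho(p)<p$ for all primes $p$. The prime ideal theorem gives
\begin{equation}\label{eq:mertens}
\sum_{p<t}\frac{\rho(p)\log p}{p}=\kappa\log t+O(1),\qquad
V(t):=\prod_{p<t}\Big(1-\frac{\rho(p)}{p}\Big)=\frac{c_G}{(\log t)^{\kappa}}\Big(1+O\Big(\frac1{\log t}\Big)\Big)
\end{equation}
with $c_G>0$. The $n\le X$ for which $G(n)$ has no prime factor below a small power of $X$ therefore have mean spacing of order $(\log X)^{\kappa}$. We ask whether they occur in almost all intervals of length $h(\log X)^{\kappa}$. We know of no earlier result of this strength for any $g\ge2$, including $G(t)=t(t+2)$ and $G(t)=t^2+1$.

A more demanding question concerns the moments of the gaps. Let $p_1<p_2<\cdots$ be the primes that begin a prime $\kappa$-tuple of a given admissible shape. Aryan \cite{Aryan} conjectured that
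\begin{equation}\label{eq:aryan}
\sum_{p_i\le X}(p_{i+1}-p_i)^{\gamma}\ll X(\log X)^{\kappa(\gamma-1)+\varepsilon}.
\end{equation}
He proved the analogue for tuples of reduced residues, with the sum taken over a complete period. A period of length $X$ only allows sifting by the primes up to about $\log X$, so that result does not reach almost primes.

\subsection{Main result}
Let $F_\kappa$ and $f_\kappa$ be the upper and lower functions of the Diamond--Halberstam--Richert sieve, and let $\beta_\kappa\ge 2$ be its sifting limit \cite{DH}. Define $r(\kappa,g)$ to be the least integer $r$ such that
\begin{equation}\label{eq:rdef}
r>gu-1+\frac{\kappa}{f_\kappa(v/2)}\int_u^v\Big(1-\frac us\Big)F_\kappa\Big(v\Big(\frac12-\frac1s\Big)\Big)\frac{{\rm d}s}{s}
\end{equation}
for some $2<u<v$ with $v>2\beta_\kappa$. This is the number of prime factors that the classical weighted sieve obtains from level of distribution $1/2$. It has been computed in connection with polynomials at prime arguments:
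\begin{equation}\label{eq:rvalues}
r(1,g)\le 2g+1,\qquad r(2,2)\le7,\qquad r(2,4)\le 11,\qquad r(3,3)\le12.
\end{equation}
The first bound is Richert's \cite{Richert}. The others are from \cite[pp.~149--150]{DH}, and are reproduced in \cite{FK}.

In what follows $X$ and $H$ are integers with $(\log X)^{\kappa}\le H\le X$. Given an integer $k\ge1$ and a constant $C$, we put
\[
h=\frac{H}{(\log X)^{\kappa}},\qquad \cE=\frac1{h^{k}}+\frac{(\log H)^{C}}{H^{k}}.
\]
Thus $\cE\ll h^{-k}$ as long as $\log H$ is at most a small power of $\log X$, and $\cE\ll_\varepsilon h^{-k+\varepsilon}$ always.

\begin{thm}\label{thm:main}
Fix $G$ and an integer $k\ge1$. There are $\delta,c,C>0$ with the following property. Let $\cN$ be the set of $n\ge1$ such that $G(n)$ is nonzero and has at most $r(\kappa,kg)$ prime factors, counted with multiplicity, all of which are at least $n^{\delta}$. Then, uniformly for $(\log X)^{\kappa}\le H\le X$,
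\[
|\cN\cap(x,x+H]|\ge ch
\]
for all but $O(X\cE)$ integers $x\in(X,2X]$.
\end{thm}

Take $k=1$ and let $h\to\infty$ arbitrarily slowly. By \eqref{eq:rvalues}, for almost all $x\in (X,2X]$:
\begin{itemize}
\item $(x,x+h(\log X)^2]$ contains an $n$ such that $n(n+2)$ has at most $7$ prime factors;
\item $(x,x+h(\log X)^3]$ contains an $n$ such that $n(n+2)(n+6)$ has at most $12$ prime factors;
\item $(x,x+h\log X]$ contains an $n$ such that $n^2+1$ has at most $5$ prime factors.
\end{itemize}
An upper bound sieve shows that
\begin{equation}\label{eq:count}
|\cN\cap[1,X]|\ll X(\log X)^{-\kappa}.
\end{equation}
Hence almost all intervals miss $\cN$ when $h\to0$, and Theorem~\ref{thm:main} locates the threshold exactly.

Larger values of $k$ give \eqref{eq:aryan} for almost primes, for general polynomials and with no $\varepsilon$.

\begin{cor}\label{cor:gaps}
Let $n_1<n_2<\cdots$ be the elements of the set $\cN$ of Theorem~\ref{thm:main}. For fixed $1\le\gamma<k+1$ and large $X$,
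\[
\sum_{n_i\le X}(n_{i+1}-n_i)^{\gamma}\asymp X(\log X)^{\kappa(\gamma-1)}.
\]
\end{cor}

For example, the squares of the gaps between the $n\le X$ for which $n(n+2)$ has at most $11$ prime factors sum to $O(X(\log X)^2)$.

A single interval of length $h(\log X)^\kappa$ is far too short to be sifted. We show instead that \emph{every} union of such intervals that is not too small has level of distribution $X^{1/(2k)-\varepsilon}$, once the small primes have been removed.

\begin{thm}\label{thm:level}
Fix $G$, $k\ge1$ and $0<\varepsilon<1/(2k)$. For every sufficiently small fixed $\eta>0$ there are $C,K>0$ such that the following holds for large $X$. Let $w=X^{\eta}$, and let $\cX$ be any set of at least $KX\cE$ integers in $(X,2X]$. Let $\cA$ be the sequence of values $G(n)$, indexed by the pairs $(x,n)$ such that $x\in\cX$, $x<n\le x+H$ and $G(n)$ has no prime factor below $w$. Let $\cA_d$ be the subsequence of multiples of $d$, and put $N=|\cX|HV(w)$. Then
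\[
\sum_{\substack{d\le X^{1/(2k)-\varepsilon}\\ p\mid d\,\Rightarrow\, p\ge w}}\mu^2(d)\,\Big||\cA_d|-\frac{\rho(d)}{d}N\Big|\le e^{-1/\eta}N.
\]
\end{thm}

\subsection{Estimates over a complete period}\label{sec:model}
Theorem~\ref{thm:level} rests on a moment bound in which polynomials play no role. Let $\cP$ be a finite set of primes with product $Q$. For $p\in\cP$ let $\cR_p$ be an arbitrary set of residues modulo $p$ with
\[
1\le|\cR_p|\le\min\{g,p-1\}.
\]
Let $I_p(n)$ be the indicator of the event $n\bmod p\in\cR_p$. A \emph{weight} is any real function $\Theta(n)$ that depends only on $(I_p(n))_{p\in\cP}$.

We write $\EE$ for the average over $n$ modulo $Q$, and $\|\cdot\|_q$ for the associated $L^q$ norm. We write $\EE_H$ for the conditional expectation given the residues of $n$ modulo the primes $p\le H$. Finally,
\[
S_H\Theta(n)=\sum_{j=1}^H\Theta(n+j),\qquad \omega_H(n)=\sum_{p\in\cP,\ p\le H}I_p(n).
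\]

\begin{thm}\label{thm:model}
Let $q\ge2$ be a power of $2$. Let $B\ge1$, $H\ge3$ and $V\ge 1/H$. Suppose that the weight $\Theta$ satisfies
\begin{equation}\label{eq:hyp}
\EE|\Theta|^t\le BV\qquad\text{and}\qquad \EE_H|\Theta|^t\le BV(\log H)^{B}B^{\omega_H}
\end{equation}
for $t\in\{1,2,q\}$. Then
\[
\|S_H\Theta-H\,\EE\Theta\|_q\ll (HV)^{1/2}+VH^{1/2}(\log H)^{C},
\]
where $C$ and the implied constant depend only on $g$, $q$ and $B$.
\end{thm}

\begin{cor}\label{cor:erdos}
Let $a_1<a_2<\cdots$ be the positive integers lying in none of the $\cR_p$, and let $V$ be their density. For all $\gamma\ge1$,
\[
\sum_{a_i\le Q}(a_{i+1}-a_i)^{\gamma}\ll_{g,\gamma}QV^{1-\gamma}.
\]
\end{cor}

For $\cR_p=\{0\}$ this is the theorem of Montgomery and Vaughan \cite{MV}, which settled a conjecture of Erd\H{o}s \cite{Erdos}. Aryan \cite{Aryan} proved it when the $\cR_p$ are the reductions of one fixed tuple, with a constant depending on the tuple.

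\subsection{Structure of the paper}
In \S\ref{sec:sieve} we construct weights that remove the primes below $w$, and check that they satisfy \eqref{eq:hyp}. We also compare their moments over $(X,2X]$ with their moments over a complete period. The two ingredients of Theorem~\ref{thm:model} are proved in \S\ref{sec:large}, which treats the primes above $H$, and in \S\ref{sec:small}, which treats the remaining primes. All the results stated above are deduced in \S\ref{sec:final}.

The passage from Theorem~\ref{thm:level} to Theorem~\ref{thm:main} uses the following form of the Diamond--Halberstam--Richert sieve.

\begin{lem}[{\cite[Thm.~9.1]{DH}}]\label{lem:dhr}
Let $\cQ$ be a set of primes such that, for all $2\le t_1<t_2$,
\[
\prod_{p\in\cQ,\ t_1\le p<t_2}\Big(1-\frac{\rho(p)}p\Big)^{-1}\le\Big(\frac{\log t_2}{\log t_1}\Big)^{\kappa}\Big(1+\frac{A}{\log t_1}\Big).
\]
Let $\cA$ be a finite sequence of integers, let $N\ge0$, and put $R(d)=|\cA_d|-N\rho(d)/d$. For $2\le z\le D$ let $P$ be the product of the $p\in\cQ$ below $z$, and let $S(\cA,z)$ count the terms of $\cA$ coprime to $P$. With $s=\log D/\log z$,
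\begin{align*}
S(\cA,z)&\le N\prod_{p\mid P}\Big(1-\frac{\rho(p)}p\Big)\big(F_\kappa(s)+o(1)\big)+2\sum_{d\mid P,\ d<D}4^{\omega(d)}|R(d)|,\\
S(\cA,z)&\ge N\prod_{p\mid P}\Big(1-\frac{\rho(p)}p\Big)\big(f_\kappa(s)-o(1)\big)-2\sum_{d\mid P,\ d<D}4^{\omega(d)}|R(d)|.
\end{align*}
Here $o(1)$ tends to $0$ as $D\to\infty$, at a rate depending only on $\kappa$ and $A$.
\end{lem}

We shall also use that $F_\kappa$ and $f_\kappa$ are continuous, and that $F_\kappa(s)=F_\kappa(1)s^{-\kappa}$ for $0<s\le1$.

\subsection{Discussion}
\subsubsection{Relation to earlier arguments}
For $G(t)=t$, the variance of a sieve weight $\sum_{d\mid n}\lambda_d$ in short intervals is controlled by the quadratic form $\sum_d d\,(\sum_{d\mid m}\lambda_m/m)^2$. The proofs in \cite{F2,FI,Mat} exhibit cancellation in this form; see \cite{F3} for a recent account. With several classes per prime, the variance also depends on the relative positions of the classes. Correlation estimates for divisor sums \cite{GY}, together with averages of singular series \cite{Gallagher}, offer one route to a qualitative statement for linear factors. We need neither of them, because Theorem~\ref{thm:model} is insensitive to the positions of the classes and assumes only bounds on $|\Theta|$.

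The separate treatment of small and large primes comes from Montgomery and Vaughan \cite{MV}, and \S\ref{sec:small} adapts their argument. At the large primes they compare with a binomial distribution, which is not available for general $\cR_p$. We replace that step by a Rosenthal inequality, Proposition~\ref{prop:large}. Its proof reveals one prime at a time to form a martingale, as Banks, Ford and Tao \cite{BFT} do for their random sieve. The combination of a preliminary sieve with Richert's weights also appears in \cite{Mat}.

\subsubsection{Limitations}
We do not prove \eqref{eq:aryan} for primes. In Corollary~\ref{cor:gaps} the number of prime factors grows with $\gamma$. A bound independent of $\gamma$ would put integers with a fixed number of prime factors in all intervals of length $X^{\varepsilon}$, which is not known. For $G(t)=t$ and $k=1$ our method gives three prime factors, so it does not recover Matom\"aki's theorem, which uses Kloosterman sums to go beyond level $1/2$.

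\subsection{Conventions}
The letter $p$ denotes a prime, and $\omega(d)$ counts the distinct prime factors of $d$. In the setting of \S\ref{sec:model} we write $\pi_p=|\cR_p|/p$ and $\xi_p=I_p-\pi_p$. By the Chinese remainder theorem the residues $n\bmod p$ are independent under $\EE$. We often use
\begin{equation}\label{eq:pi}
\pi_p\le \frac gp,\qquad 1-\pi_p\ge\frac1{g+1},\qquad \prod_{p\le t}(1-\pi_p)^{-1}\ll_g(\log t)^g\quad(t\ge2).
\end{equation}
When working with $G$, we take $\cP=\{p\le X:\rho(p)\ge1\}$ and let $\cR_p$ be the set of roots of $G$ modulo $p$. In that case $X$ is large in terms of all fixed parameters.

\section{A preliminary sieve}\label{sec:sieve}
A weight has \emph{level} $L$ if it is a linear combination of products $\prod_{p\mid d}I_p$ with $d\mid Q$ and $d\le L$. Given $w\ge2$, put
\[
\chi=\prod_{p<w}(1-I_p),\qquad V=\EE\chi.
\]
We approximate $\chi$ using the Brun--Hooley sieve \cite{Hooley,FH}, whose product structure makes moments easy to bound.

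\begin{lem}\label{lem:weights}
Let $a\ge2$, and let $b\ge0$ be an even integer. There are weights $\theta,\psi\ge0$ of level $w^{2b+10}$, involving only primes below $w$, such that
\begin{equation}\label{eq:sandwich}
0\le\theta-\chi\le\psi,\qquad \EE\psi\ll_{a,g}a^{-b}V.
\end{equation}
Moreover, for all $t\ge1$ and $H\ge3$,
\begin{equation}\label{eq:wmoments}
\EE(\theta+\psi)^t\ll_{a,g,t}V,\qquad \EE_H(\theta+\psi)^t\ll_{a,g,t}V(\log H)^g(1+a)^{t\omega_H}.
\end{equation}
\end{lem}

\begin{proof}
Divide the primes of $\cP$ below $w$ into finitely many blocks $[w^{2^{-i}},w^{2^{1-i}})$, $i\ge1$. Let $\nu_i$ be the sum of $I_p$ over the $i$th block, and let $\chi_i=\one_{\nu_i=0}$. Put $b_i=b+2i$ and
\[
U_i=\sum_{l=0}^{b_i}(-1)^l\binom{\nu_i}{l},\qquad \theta=\prod_iU_i,\qquad \psi=\sum_i\binom{\nu_i}{b_i+1}\prod_{l\ne i}U_l.
\]
The level is as claimed, since $\sum_{i\ge1}(b_i+1)2^{1-i}=2b+10$.

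If $\nu_i=0$ then $U_i=1$. Otherwise $U_i=\binom{\nu_i-1}{b_i}$, because $b_i$ is even. Hence $0\le U_i-\chi_i\le\binom{\nu_i}{b_i+1}$. The identity
\[
\theta-\chi=\sum_i(U_i-\chi_i)\prod_{l<i}\chi_l\prod_{l>i}U_l
\]
now gives $0\le\theta-\chi\le\psi$.

Let $T_i=(1+a)^{\nu_i}$, $e_i=a^{-b_i}$ and $W_i=\chi_i+e_iT_i$. Note that $\sum_ie_i\le a^{-b}\le 1$. The binomial theorem gives $\binom{\nu_i}{b_i+1}\le e_iT_i$, and so
\begin{equation}\label{eq:Phi}
\theta\le\Phi_0,\qquad\psi\le\sum_{i\ge1}e_i\Phi_i,\qquad\text{where}\qquad\Phi_0=\prod_lW_l,\quad\Phi_i=T_i\prod_{l\ne i}W_l.
\end{equation}
The sum of $\pi_p$ over a block is $O_g(1)$. By \eqref{eq:pi} it follows that $V_i:=\EE\chi_i\gg_g1$, and also that $\EE T_i^t\ll1$. Since $W_i^t\le\chi_i+2^te_iT_i^t$, we obtain
\begin{equation}\label{eq:block}
\EE T_i^t\ll V_i,\qquad\EE W_i^t\le V_i(1+O(e_i)),
\end{equation}
with constants depending on $a,g,t$. The blocks are independent, so $\EE\Phi_i^t\ll V$ uniformly in $i\ge0$. By \eqref{eq:Phi} and Minkowski's inequality, this proves the bound for $\EE\psi$ and the first part of \eqref{eq:wmoments}.

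For the second part, call a block low if it contains a prime $p\le H$. All primes in low blocks are below $H^2$. As $W_l\le(1+e_l)T_l$, the low blocks contribute to $\EE_H\Phi_i^t$ a factor
\[
\ll(1+a)^{t\omega_H}\prod_{H<p<H^2}\big(1+(1+a)^t\pi_p\big)\ll(1+a)^{t\omega_H}.
\]
The conditioning does not affect the other blocks. By \eqref{eq:block} and \eqref{eq:pi}, they contribute
\[
\ll\prod_{l\text{ not low}}V_l\ll V(\log H)^g.
\]
The conditional form of Minkowski's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $\Theta$ be a weight of level $X^{1/(2k)}$, and let $Y=S_H\Theta-H\,\EE\Theta$. Then
\[
\sum_{X<x\le2X}Y(x)^{2k}\le\frac{\pi^2}{4}X\,\EE Y^{2k}.
\]
\end{lem}

\begin{proof}
The function $Y^{2k}$ is a linear combination of functions on $\ZZ$ with periods at most $X$. It is therefore the sum of its mean $\EE Y^{2k}$ and a linear combination of exponentials $e^{2\pi i\alpha x}$, where each $\alpha$ is at distance at least $1/X$ from $\ZZ$.

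Let $\phi(t)=(\sin\pi t/\pi t)^2$. Its Fourier transform equals $1$ at the origin and vanishes outside $(-1,1)$. Poisson summation gives
\[
\sum_{x\in\ZZ}\phi\Big(\frac xX-\frac32\Big)Y(x)^{2k}=X\,\EE Y^{2k}.
\]
All terms are nonnegative, and $\phi\ge4/\pi^2$ on $[-1/2,1/2]$.
\end{proof}

\section{Moment estimates: large primes}\label{sec:large}
We use Burkholder's martingale form of Rosenthal's inequality, in both directions.

\begin{lem}[{\cite{Burkholder}, \cite[Thm.~2.12]{HH}}]\label{lem:burk}
Let $(d_i)$ be a finite martingale difference sequence for the filtration $(\cF_i)$. For $q\ge2$,
\[
\EE\Big|\sum_id_i\Big|^q\asymp_q\EE\Big(\sum_i\EE[d_i^2\mid\cF_{i-1}]\Big)^{q/2}+\sum_i\EE|d_i|^q.
\]
\end{lem}

The variables in the next proposition may be strongly dependent. For instance, if $\cR_p=\{0,-2\}$, then $Y_j$ and $Y_{j+2}$ both see all the large primes of $\cP$ dividing $n+j+2$. They nevertheless obey the same moment inequality as independent variables.

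\begin{proposition}\label{prop:large}
For $1\le j\le H$, let $Y_j$ be a real function of $(I_p(n+j))_{p\in\cP,\,p>H}$. If $q\ge2$ is a power of $2$, then
\[
\EE\Big|\sum_{j=1}^H(Y_j-\EE Y_j)\Big|^q\ll_{g,q}\Big(\sum_{j=1}^H\EE Y_j^2\Big)^{q/2}+\sum_{j=1}^H\EE|Y_j|^q.
\]
\end{proposition}

\begin{proof}
In this proof all primes lie in $\cP$ and exceed $H$. Let $\cF_{\le p}$ and $\cF_{<p}$ be generated by the residues of $n$ modulo the primes $p'\le p$ and $p'<p$ respectively. By independence, $\EE[Y_j\mid\cF_{\le p}]$ is a function of $(I_{p'}(n+j))_{p'\le p}$. It is affine in $I_p(n+j)$, which takes only two values. The martingale differences of $Y_j$ thus have the form
\[
d_{p,j}:=\EE[Y_j\mid\cF_{\le p}]-\EE[Y_j\mid\cF_{<p}]=\xi_p(n+j)\Delta_{p,j},
\]
where $\Delta_{p,j}$ is a function of $(I_{p'}(n+j))_{p'<p}$. The martingale differences of $\sum_jY_j$ are $d_p=\sum_jd_{p,j}$.

Since $p>H$, the numbers $n+1,\dots,n+H$ are distinct modulo $p$. At most $g$ of the $I_p(n+j)$ are therefore nonzero, and for $t\ge1$ we have
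\[
\Big|\sum_jI_p(n+j)\Delta_{p,j}\Big|^t\le g^{t-1}\sum_jI_p(n+j)|\Delta_{p,j}|^t.
\]
Now $d_p$ is the sum on the left minus its conditional expectation given $\cF_{<p}$. Also, $\EE|\xi_p|^t\ge\pi_p(g+1)^{-t}$ by \eqref{eq:pi}. Hence
\begin{equation}\label{eq:decouple}
\EE\big[|d_p|^t\mid\cF_{<p}\big]\le2^tg^{t-1}\pi_p\sum_j|\Delta_{p,j}|^t\ll_{g,t}\sum_j\EE\big[|d_{p,j}|^t\mid\cF_{<p}\big].
\end{equation}

Put
\[
Z_j=\sum_p\EE[d_{p,j}^2\mid\cF_{<p}]=\sum_p\pi_p(1-\pi_p)\Delta_{p,j}^2.
\]
Orthogonality of martingale differences, and Lemma~\ref{lem:burk} applied to $Y_j-\EE Y_j$, give
\begin{equation}\label{eq:Z}
\EE Z_j\le\EE Y_j^2,\qquad\EE Z_j^{q/2}+\sum_p\EE|d_{p,j}|^q\ll\EE|Y_j|^q.
\end{equation}
Next apply Lemma~\ref{lem:burk} to $\sum_pd_p$, and use \eqref{eq:decouple} with $t=2$ and $t=q$. Together with \eqref{eq:Z}, this yields
\begin{equation}\label{eq:step}
\EE\Big|\sum_j(Y_j-\EE Y_j)\Big|^q\ll\EE\Big(\sum_jZ_j\Big)^{q/2}+\sum_j\EE|Y_j|^q.
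\end{equation}
For $q=2$ the proposition follows.

Suppose that $q\ge4$ and that the proposition holds with exponent $q/2$. Each $Z_j$ is again a function of $(I_p(n+j))_{p>H}$, so
\[
\EE\Big(\sum_jZ_j\Big)^{q/2}\ll\Big(\sum_j\EE Z_j\Big)^{q/2}+\Big(\sum_j\EE Z_j^2\Big)^{q/4}+\sum_j\EE Z_j^{q/2}.
\]
These three terms are the $(q/2)$th powers of the $L^1$, $L^2$ and $L^{q/2}$ norms of $(j,n)\mapsto Z_j(n)$, taken with counting measure in $j$. By H\"older's inequality the middle term is at most the larger of the other two. Inserting \eqref{eq:Z} and returning to \eqref{eq:step} completes the induction.
\end{proof}

\section{Moment estimates: small primes}\label{sec:small}
The following is a version of the basic inequality of Montgomery and Vaughan \cite{MV}.

\begin{lem}\label{lem:mv}
Let $m_1,\dots,m_q$ be squarefree, with least common multiple $m$. Suppose that every prime factor of $m$ divides at least two of the $m_i$. If $\Xi_i$ is a function on $\ZZ/m_i\ZZ$ for each $i$, then
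\[
\sum_{n\bmod m}\prod_{i=1}^q|\Xi_i(n)|\le\prod_{i=1}^q\Big(\sum_{n\bmod m_i}|\Xi_i(n)|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Regard $n$ as the vector of its residues modulo the primes $p\mid m$, and sum first over the coordinate at one prime $p$. At least two factors depend on this coordinate. Apply Cauchy--Schwarz to two of them, and bound any others pointwise by their $\ell^2$ norms in this coordinate. Each $\Xi_i$ with $p\mid m_i$ is thereby replaced by a function modulo $m_i/p$ with the same $\ell^2$ norm. Repeat for the remaining primes.
\end{proof}

\begin{proposition}\label{prop:small}
Let $H\ge3$ and $B\ge1$, and let $q\ge2$ be even. Let $\Theta$ be a weight involving only primes $p\le H$, with $|\Theta|\le MB^{\omega_H}$. Then
\[
\|S_H\Theta-H\,\EE\Theta\|_q\ll MH^{1/2}(\log H)^{C},
\]
where $C$ and the implied constant depend only on $g$, $q$ and $B$.
\end{proposition}

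\begin{proof}
Write $\Theta$ as a multilinear polynomial in the $I_p$ and expand it about the point $(\pi_p)_p$. This gives
\[
\Theta=\sum_mc_m\xi_m,\qquad\xi_m=\prod_{p\mid m}\xi_p,\qquad c_1=\EE\Theta,
\]
where $m$ runs over the squarefree products of primes $p\le H$ in $\cP$. The coefficient $c_m$ is obtained by differencing $\Theta$ in the variables $I_p$ with $p\mid m$ and averaging over the others. Thus
\begin{equation}\label{eq:cm}
|c_m|\le M(1+B)^{\omega(m)}\prod_{p\le H}(1+B\pi_p)\ll M(1+B)^{\omega(m)}(\log H)^{gB}.
\end{equation}

Let $m>1$ and $\Xi_m=S_H\xi_m$. In the Fourier expansion of $\xi_m$ modulo $m$, the constant term vanishes and every coefficient is at most $g^{\omega(m)}/m$ in absolute value. If $H_0\in[0,m)$ is the residue of $H$ modulo $m$, Parseval's identity gives
\[
\sum_{l=1}^{m-1}\Big|\sum_{j=1}^He^{2\pi ilj/m}\Big|^2=H_0(m-H_0)\le Hm.
\]
A second application of Parseval's identity shows that
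\begin{equation}\label{eq:Xi}
\sum_{n\bmod m}\Xi_m(n)^2\le g^{2\omega(m)}H.
\end{equation}

Now expand the $q$th power of $S_H\Theta-H\,\EE\Theta=\sum_{m>1}c_m\Xi_m$. If some prime divides exactly one of $m_1,\dots,m_q$, then averaging over the residue at that prime shows that $\EE\prod_i\Xi_{m_i}=0$. Otherwise Lemma~\ref{lem:mv} and \eqref{eq:Xi} give
\[
\Big|\EE\prod_i\Xi_{m_i}\Big|\le\frac{H^{q/2}}{[m_1,\dots,m_q]}\prod_ig^{\omega(m_i)}.
\]
Summing with \eqref{eq:cm}, we find
\[
\|S_H\Theta-H\,\EE\Theta\|_q^q\ll M^qH^{q/2}(\log H)^{qgB}\prod_{p\le H}\Big(1+\frac{(1+g(1+B))^q}{p}\Big).
\]
The product is bounded by a power of $\log H$.
\end{proof}

\section{Completion of the proofs}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:model}}
The operator $\EE_H$ commutes with translations, and it maps weights to weights involving only primes $p\le H$. By \eqref{eq:hyp}, Proposition~\ref{prop:small} applies to $\EE_H\Theta$ and to $\EE_H(\Theta^2)$ with $M=BV(\log H)^B$. It gives
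\begin{align}
\|S_H\EE_H\Theta-H\,\EE\Theta\|_q&\ll VH^{1/2}(\log H)^C,\label{eq:first}\\
\|S_H\EE_H(\Theta^2)\|_q&\ll H\,\EE\Theta^2+VH^{1/2}(\log H)^C\ll HV.\label{eq:second}
\end{align}
Once the residues modulo the primes $p\le H$ are fixed, the variables $Y_j=\Theta(n+j)$ satisfy the hypothesis of Proposition~\ref{prop:large}. Apply that proposition, and then average over the fixed residues. By \eqref{eq:second} and $HV\ge1$,
\[
\|S_H\Theta-S_H\EE_H\Theta\|_q^q\ll\EE\big(S_H\EE_H(\Theta^2)\big)^{q/2}+H\,\EE|\Theta|^q\ll(HV)^{q/2}.
\]
Combining this with \eqref{eq:first} proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:erdos}}
Let $\Theta=\prod_{p\in\cP}(1-I_p)$. Then $\EE\Theta=V$, and $\EE_H\Theta\ll V(\log H)^g$ by \eqref{eq:pi}. Hence \eqref{eq:hyp} holds with $B$ depending only on $g$.

Let $q>3\gamma$ be a power of $2$, and let $H\ge3/V$. By Theorem~\ref{thm:model} and Markov's inequality, the number of $n$ modulo $Q$ with $S_H\Theta(n)=0$ is
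\[
\ll Q\big((HV)^{-1/2}+H^{-1/2}(\log H)^C\big)^q\ll Q(HV)^{-q/3}.
\]
A gap longer than $2H$ accounts for at least $H$ such $n$. The gaps with length in $(2H,4H]$ therefore contribute $\ll QV^{1-\gamma}(HV)^{\gamma-1-q/3}$. Summing over $H=2^j\lceil3/V\rceil$, $j\ge0$, gives $O(QV^{1-\gamma})$. The remaining gaps have length $O(1/V)$ and total length at most $Q$, so they also contribute $O(QV^{1-\gamma})$.\qed

\subsection{Proof of Theorem~\ref{thm:level}}
Let $\Sigma$ be the sum to be bounded. For each $d$ occurring in it, choose $\lambda_d=\pm1$ to be the sign of $|\cA_d|-N\rho(d)/d$. Put $\lambda_d=0$ for all other $d$, and let
\[
\Lambda(n)=\sum_{d\mid G(n)}\lambda_d.
\]
This is a weight of level $X^{1/(2k)-\varepsilon}$ involving only primes in $[w,X]$. With $\chi$ and $V=V(w)$ as in \S\ref{sec:sieve},
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{x\in\cX}\big(S_H(\chi\Lambda)(x)-HV\,\EE\Lambda\big).
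\end{equation}

\subsubsection{Inserting the preliminary sieve}
We have $|\Lambda|\le2^{\nu}$, where $\nu=\sum_{w\le p\le X}I_p$. Let $M=2^{(g+1)/\eta}$. If $X<n\le3X$, then $0<|G(n)|\le X^{g+1}$, so $|\Lambda(n)|\le M$. Also
\[
|\EE\Lambda|\le\prod_{w\le p\le X}(1+g/p)\le2\eta^{-g}\le M.
\]

Apply Lemma~\ref{lem:weights} with $a=\exp(8(g+3)/\varepsilon)$ and $b=2\lfloor\varepsilon/(8\eta)\rfloor$. Note that $a$ does not depend on $\eta$. For small $\eta$ we have $w^{2b+10}\le X^{\varepsilon}$ and $a^{-b}\le e^{-(g+3)/\eta}$. By \eqref{eq:sandwich}, for small $\eta$,
\begin{equation}\label{eq:psismall}
M\,\EE\psi\le\tfrac14e^{-1/\eta}V.
\end{equation}
The weights $\Theta_1=\theta\Lambda$ and $\Theta_2=\psi$ have level $X^{1/(2k)}$. On $(X,3X]$ we have $|\chi\Lambda-\Theta_1|\le M\psi$. Since $\theta$ and $\Lambda$ are independent, we also have $|\EE\Theta_1-V\,\EE\Lambda|\le M\,\EE\psi$. Writing $Y_i=S_H\Theta_i-H\,\EE\Theta_i$, we deduce from \eqref{eq:Sigma} and \eqref{eq:psismall} that
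\begin{equation}\label{eq:Sigma2}
\Sigma\le\sum_{x\in\cX}\big(|Y_1(x)|+M|Y_2(x)|\big)+\tfrac12e^{-1/\eta}N.
\end{equation}

\subsubsection{Bounding the fluctuations}
From here on, implied constants may depend on $\eta$. For fixed $t$ we have $\EE2^{t\nu}\ll1$ and $\EE_H2^{t\nu}\ll2^{t\omega_H}$. The functions $\nu$ and $\theta$ involve disjoint sets of primes. Hence \eqref{eq:wmoments} shows that $\Theta_1$ and $\Theta_2$ satisfy \eqref{eq:hyp}, where $q$ is the least power of $2$ with $q\ge2k$ and $B$ does not depend on $X$, $H$ or $\cX$.

By \eqref{eq:mertens} we have $HV\ge h\ge1$ if $\eta$ is small. Lemma~\ref{lem:transfer} and Theorem~\ref{thm:model} now give, for a suitable $C$ in the definition of $\cE$,
\[
\sum_{X<x\le2X}Y_i(x)^{2k}\ll X\|Y_i\|_q^{2k}\ll X(HV)^{2k}\cE.
\]
By H\"older's inequality,
\[
\sum_{x\in\cX}|Y_i(x)|\ll|\cX|HV\Big(\frac{X\cE}{|\cX|}\Big)^{1/(2k)}\le K^{-1/(2k)}N.
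\]
For large $K$, the theorem follows from \eqref{eq:Sigma2}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $r=r(\kappa,kg)$. Take parameters satisfying \eqref{eq:rdef} with $kg$ in place of $g$, multiply both by $k$, and call the results $u$ and $v$. Then $2k<u<v$. Fix a small $\varepsilon>0$, and put
\[
\tau=\frac1{2k}-\varepsilon,\qquad\ell=r+1-(g+\varepsilon)u.
\]
By continuity, if $\varepsilon$ is small enough then $\tau>1/u$, $\tau v>\beta_\kappa$ and
\begin{equation}\label{eq:c0}
c_0:=\ell f_\kappa(\tau v)-\kappa\int_u^v\Big(1-\frac us\Big)F_\kappa\Big(v\Big(\tau-\frac1s\Big)\Big)\frac{{\rm d}s}s>0.
\end{equation}
In particular $0<\ell\le r+1$. Set $z=X^{1/v}$, $y=X^{1/u}$, $D=X^{\tau}$ and $\delta=1/(2v)$. Let $c>0$ be a small constant, to be chosen at the end.

\subsubsection{Square factors}
Let $Z_p(x)$ count the $n\in(x,x+H]$ with $p^2\mid G(n)$, and let $Z=\sum_{z\le p<y}Z_p$. We claim that
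\begin{equation}\label{eq:squares}
Z(x)\le ch\qquad\text{for all but $O(X\cE)$ integers $x\in(X,2X]$.}
\end{equation}
A prime $p\ge z$ does not divide the discriminant or the leading coefficient of $G$, so $G$ has at most $g$ roots modulo $p^2$. Thus $Z_p\le g(H/p^2+1)$. Let $z_1=\max\{z,h/\log X\}$. The primes in $[z,z_1)$ contribute $O(H/z+h/\log X)=o(h)$ to every $Z(x)$.

If $p\ge z_1$, then $p^2\ge zh/\log X>H$. So $Z_p\le g$, and $Z_p$ is supported on at most $gH$ classes modulo $p^2$. Since $y^{2k}\le X$, expanding the $k$th power and counting in residue classes gives
\[
\sum_{X<x\le2X}\Big(\sum_{z_1\le p<y}Z_p(x)\Big)^k\ll X\sum_{l=1}^k\Big(\sum_{p\ge z_1}\frac H{p^2}\Big)^l\ll X\Big(1+\frac H{z_1}\Big)^k.
\]
Hence $Z(x)>ch$ for $O(X(1+H/z_1)^kh^{-k})$ values of $x$. If $H\le z$, this is $O(Xh^{-k})$. If $H>z$, we use $H/z_1\le(\log X)^{\kappa+1}$ and $\log X\ll\log H$ to bound it by $O(X(\log H)^{k(2\kappa+1)}H^{-k})$. This proves \eqref{eq:squares}, provided $C\ge k(2\kappa+1)$.

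\subsubsection{Sifting the exceptional intervals}
Let $\cX$ be the set of integers $x\in(X,2X]$ with
\[
|\cN\cap(x,x+H]|<ch\qquad\text{and}\qquad Z(x)\le ch.
\]
Fix a small $\eta<\min\{1/v,\tau-1/u\}$, and take $C,K$ from Theorem~\ref{thm:level}, increasing $C$ if necessary. By \eqref{eq:squares}, it suffices to derive a contradiction from the assumption $|\cX|\ge KX\cE$.

Let $w$, $\cA$ and $N$ be as in Theorem~\ref{thm:level}. We sift $\cA$ by the set $\cQ$ of primes $p\ge w$. By \eqref{eq:mertens}, this set satisfies the hypothesis of Lemma~\ref{lem:dhr} with $A$ depending only on $G$. No term of $\cA$ has a prime factor below $w$, so $S(\cA,z)$ counts the terms with no prime factor below $z$. Consider Richert's weighted sum \cite{Richert}
\[
W=\ell S(\cA,z)-\sum_{z\le p<y}\Big(1-\frac{\log p}{\log y}\Big)S(\cA_p,z).
\]

We first bound $W$ from above. Only terms $G(n)$ with no prime factor below $z$ are counted, each with weight at most $r+1$. Suppose that such a term is not divisible by $p^2$ for any $p\in[z,y)$, and that it has $r'$ prime factors counted with multiplicity. Since $1-\log p/\log y\le0$ for $p\ge y$, its weight is at most
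\[
\ell-r'+\frac{\log|G(n)|}{\log y}\le\ell-r'+(g+\varepsilon)u=r+1-r'.
\]
If this is positive then $r'\le r$, and $n\in\cN$ because $z\ge n^{\delta}$. The definition of $\cX$ therefore gives
\begin{equation}\label{eq:Wupper}
W\le2(r+1)ch|\cX|.
\end{equation}

For the lower bound, apply Lemma~\ref{lem:dhr} to $\cA$ with level $D$, and to $\cA_p$ with level $D/p$. In the second case the main term is $N\rho(p)/p$ and the remainders are $R(pd)$. If $D/p<z$, we first use $S(\cA_p,z)\le S(\cA_p,D/p)$. This leads to a main term of the same shape, because $D/p>w$ and
\[
V(D/p)F_\kappa(1)\sim V(z)F_\kappa\Big(\frac{\log(D/p)}{\log z}\Big)
\]
by \eqref{eq:mertens}. Partial summation with \eqref{eq:mertens} and the substitution $p=X^{1/s}$ turn the sum over $p$ into the integral in \eqref{eq:c0}.

Each modulus occurs at most once among the remainders, since $p$ is the only prime factor of $pd$ that is at least $z$. Each modulus is at most $D\le X^{1/2}$, so it has at most $1/(2\eta)$ prime factors, and the factors $4^{\omega(d)}$ are at most $2^{1/\eta}$. By Theorem~\ref{thm:level},
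\[
W\ge(c_0-o(1))N\frac{V(z)}{V(w)}-2(r+1)\Big(\frac2e\Big)^{1/\eta}N.
\]
Here $V(z)/V(w)\sim(\eta v)^{\kappa}$, while $(2/e)^{1/\eta}$ decays faster than any power of $\eta$. If $\eta$ was chosen small enough, it follows that
\[
W\ge\tfrac12c_0|\cX|HV(z)\ge c_1h|\cX|,
\]
where $c_1>0$ depends only on $G$ and $k$. This contradicts \eqref{eq:Wupper} when $c<c_1/(2r+2)$.\qed

\subsection{Proof of Corollary~\ref{cor:gaps}}
The set $\cN$ is infinite by Theorem~\ref{thm:main}. The gaps with $n_i\le X$ have total length at least $X-n_1$, so the lower bound follows from \eqref{eq:count} and H\"older's inequality.

For the upper bound it is enough to treat $X<n_i\le3X/2$ and then sum over such ranges. Let $(\log X)^{\kappa}\le H\le X/2$, and fix $0<\varepsilon<k+1-\gamma$. If $n_{i+1}-n_i>2H$, then the $H$ integers $x\in[n_i,n_i+H)$ lie in $(X,2X]$ and are exceptional in Theorem~\ref{thm:main}. The number of such $i$ is therefore
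\[
\ll\frac{X\cE}{H}\ll\frac XH\,h^{-k+\varepsilon}.
\]
Taking $H=\lfloor X/2\rfloor$ shows that no gap in this range exceeds $X$ when $X$ is large. The gaps with length in $(2H,4H]$ contribute
\[
\ll X(\log X)^{\kappa(\gamma-1)}h^{\gamma-1-k+\varepsilon}.
\]
The exponent of $h$ is negative, so the sum over $H=2^j\lceil(\log X)^{\kappa}\rceil\le X/2$ is $O(X(\log X)^{\kappa(\gamma-1)})$. The remaining gaps have length $O((\log X)^{\kappa})$ and total length $O(X)$, so they satisfy the same bound.\qed

\end{document}
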